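\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\title{Rational Trees for Every Finitary Functor\\ on Nominal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
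\maketitle

\begin{abstract}
Milius and Wißmann proved that the rational fixpoint of the $\lambda$-calculus functor on nominal sets consists of the rational $\lambda$-trees modulo $\alpha$-equivalence. With Schröder they extended this to certain quotients of liftings of set functors. We prove such a description for every finitary functor on nominal sets and every presentation of it by partial operations, and we determine the oligomorphic data symmetries over which it remains true. For the $\lambda$-calculus we also find the exact cost of passing from coalgebras to trees: $n\ge3$ orbits with at most $m\ge1$ names per state require $(n-1)\cdot m!+m$ subtrees in the worst case.
\end{abstract}

\section{Introduction}

A program can work with an infinite term only if the term is given by finite data. For first-order terms it is well understood what this means: a tree solves a finite system of recursive equations iff it is \emph{rational}, i.e.\ has finitely many distinct subtrees~\cite{courcelle}. With names and binders the equivalence is no longer obvious. An equation may have names as parameters, and hence infinitely many instances, and the choice of bound names decides which subtrees coincide.

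Nominal sets~\cite{gp} provide a setting for this question. There the syntax of the $\lambda$-calculus is given by the functor
\[
  L_\alpha X=\V+[\V]X+X\times X,
\]
whose final coalgebra consists of the $\lambda$-trees with finitely many free variables modulo $\alpha$-equivalence~\cite{kpsv}. Finite systems of equations with name parameters are orbit-finite coalgebras, and their behaviours form the \emph{rational fixpoint} $\varrho L_\alpha$. Milius and Wißmann~\cite[Theorem~3.4]{mw} proved that $\varrho L_\alpha$ consists of those $\alpha$-equivalence classes that contain a rational tree. They also showed that a coalgebra with $n$ orbits and at most $m$ names per state yields trees with at most $n\cdot(m+1)!$ subtrees.

The most general form of this theorem known to us is due to Milius, Schröder and Wißmann~\cite{msw}. It applies to quotients of liftings of set functors, provided that the lifting is \emph{localizable} and has a \emph{sub-strength}. This covers binding signatures, finite power sets and exponentiation by strong orbit-finite sets. It does not cover, for instance, the functor $2\times X^A$ of deterministic automata whose letters are unordered pairs of names. We shall see that this functor is not a quotient of any lifting.

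Our main result removes these hypotheses. In Section~\ref{sec:main} we observe that every finitary functor $H$ on nominal sets has a presentation by \emph{partial} operations of finite arity. We prove that for every such presentation $\varrho H$ consists of rational trees modulo a congruence (Theorem~\ref{thm:main}). If $H$ preserves monomorphisms and the presentation satisfies a condition that can always be arranged, the theorem takes the same form as for $L_\alpha$: an element of the final coalgebra lies in $\varrho H$ iff it is represented by a rational tree. For this last statement neither assumption can be dropped. We then characterize the oligomorphic data symmetries over which the theorem holds (Theorem~\ref{thm:sym}). They include the random graph but not the ordered rationals.

Section~\ref{sec:quot} asks when total operations suffice, and when the rational fixpoint of a quotient functor is a quotient of the rational fixpoint. We weaken the sub-strength condition of~\cite{msw}. For functors with a strength we obtain a necessary and sufficient condition, namely preservation of epimorphisms (Theorem~\ref{thm:quot}). In Section~\ref{sec:size} we return to the $\lambda$-calculus and replace the bound $n\cdot(m+1)!$ by the exact worst case $(n-1)\cdot m!+m$ (Theorem~\ref{thm:size}). The background is collected in Section~\ref{sec:pre}, and Section~\ref{sec:con} lists what remains open.

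\medskip\noindent
\textbf{Related work.} The closest works are~\cite{mw} and~\cite{msw}. From the first we take the idea of restricting a coalgebra to the states supported by a fixed finite set, and the use of a transposition and a cycle for lower bounds. From the second we take the idea of covering a coalgebra by one whose states carry spare names. For finitary functors on sets, Adámek and Milius~\cite{am} described the final coalgebra and the rational fixpoint by trees modulo a congruence. Theorem~\ref{thm:main} is a nominal counterpart of their result. Proposition~\ref{prop:pres} adapts the presentations of~\cite{ammu}, in which arities are finitely presentable objects, and Lemma~\ref{lem:merge} uses the precongruence argument of Aczel and Mendler~\cite{aczel}. Other finite representations are studied by Grabmayer and Rochel~\cite{gr} for infinite $\lambda$-terms and by Wißmann~\cite{supp} for nominal automata.

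\section{Preliminaries}\label{sec:pre}

We use the basic language of categories and coalgebras and fix notation for three topics: nominal sets, trees, and the rational fixpoint.

\subsection{Nominal Sets}

The facts recalled here can be found in~\cite{pitts}. Let $\V$ be a countably infinite set of names. A \emph{nominal set} is a set with an action of the finite permutations of $\V$ in which every element $x$ has a finite support. The least support is $\supp(x)$, and $v\mathbin\# x$ means $v\notin\supp(x)$. Equivariant maps do not enlarge supports. In the resulting category $\Nom$, colimits and finite limits are formed as for sets, monomorphisms are the injective maps and epimorphisms are the surjective ones. The category is locally finitely presentable, and its finitely presentable objects are the \emph{orbit-finite} nominal sets. The \emph{degree} of such a set is the largest size of $\supp(x)$ for its elements $x$.

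For a finite set $W\subseteq\V$ we put $X_W=\{x\in X\mid\supp(x)\subseteq W\}$. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:pool}
Let $W\subseteq\V$ be finite and let $x\in X$ satisfy $j:=|\supp(x)|\le|W|$.
\begin{enumerate}
\item The orbit of $x$ has at least one and at most $|W|!/(|W|-j)!$ elements in $X_W$.
\item If $f\colon X\to Y$ is equivariant and $f(x)\in Y_W$, then $f(x)=f(x')$ for some $x'\in X_W$.
\end{enumerate}
\end{lemma}

We write $\V^{\#k}$ for the set of $k$-tuples of distinct names. A nominal set is \emph{strong} if $\pi x=x$ implies that $\pi$ fixes $\supp(x)$ pointwise, or equivalently if it is a coproduct of sets $\V^{\#k}$. An equivariant map on a strong nominal set may be defined by choosing one element $x$ in each orbit and sending it to any element supported by $\supp(x)$. For orbit-finite $X$ the set
\[
  X^{(k)}=\{(x,\bar v)\in X\times\V^{\#k}\mid \bar v\text{ supports }x\}
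\]
is a finite coproduct of copies of $\V^{\#k}$. The projection $\pr\colon X^{(k)}\to X$ is surjective when $k$ is at least the degree of $X$.

The abstraction $[\V]X$ is the quotient of $\V\times X$ by renaming of the first component. Its elements $\langle v\rangle x$ have support $\supp(x)\setminus\{v\}$. We have $\langle v\rangle x=\langle w\rangle(v\ w)x$ whenever $w\mathbin\#\langle v\rangle x$, and $\langle v\rangle x=\langle v\rangle x'$ only if $x=x'$. For orbit-finite $A$, the exponential $X^A$ consists of the finitely supported functions $A\to X$. The functor $(-)^A$ is finitary and preserves monomorphisms.

\subsection{Rational Trees and the Infinitary $\lambda$-Calculus}

A \emph{nominal signature} $\Sigma$ is a sequence $(\Sigma_n)_{n<\omega}$ of nominal sets. Its \emph{polynomial functor} is $F_\Sigma X=\coprod_n\Sigma_n\times X^n$. We write the elements of $F_\Sigma X$ as \emph{flat terms} $\sigma(x_1,\dots,x_n)$. A \emph{$\Sigma$-tree} is a finite or infinite ordered tree in which each node with $n$ children is labelled in $\Sigma_n$. Permutations act on the labels; a tree need not have finite support. A tree is \emph{rational} if it has finitely many distinct subtrees. Subtrees are compared literally, with no renaming.

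The $\lambda$-trees arise for $\Sigma_0=\Sigma_1=\V$ and $\Sigma_2=1$, with polynomial functor $LX=\V+\V\times X+X\times X$. Kurz et al.~\cite{kpsv} proved that the final $L_\alpha$-coalgebra consists of the $\alpha$-equivalence classes $[t]_\alpha$ of $\lambda$-trees with finitely many free variables, with structure
\begin{equation}\label{eq:kurz}
  [v]_\alpha\mapsto v,\qquad
  [\lambda v.t]_\alpha\mapsto\langle v\rangle[t]_\alpha,\qquad
  [t\,t']_\alpha\mapsto([t]_\alpha,[t']_\alpha).
\end{equation}
The support of $[t]_\alpha$ is the set of free variables of $t$.

\subsection{The Rational Fixpoint}

Let $H\colon\Nom\to\Nom$ be finitary, i.e.\ let it preserve filtered colimits. Then every element of $HX$ comes from $HC$ for some orbit-finite $C\subseteq X$. There is a final coalgebra $\tau\colon\nu H\to H(\nu H)$, and $c^\dagger$ denotes the homomorphism into it from a coalgebra $(C,c)$.

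The \emph{rational fixpoint} $\varrho H$ is the colimit of all orbit-finite coalgebras~\cite{amv,milius}. We denote the colimit injections by $c^\sharp\colon C\to\varrho H$. The colimit is filtered. Hence $c^\sharp(x)=d^\sharp(y)$ holds iff two homomorphisms into a common orbit-finite coalgebra send $x$ and $y$ to the same element. If $H$ preserves monomorphisms, then $\varrho H$ is a subcoalgebra of $\nu H$ \cite[Proposition~3.12]{bms}.

A natural transformation $q\colon F\to H$ turns every $F$-coalgebra $(D,d)$ into an $H$-coalgebra $(D,q_D\circ d)$, and so induces a map $q_*\colon\varrho F\to\varrho H$. If all components of $q$ are surjective, we call $H$ a \emph{quotient} of $F$.

\section{The Rational Fixpoint of a Finitary Functor}\label{sec:main}

Throughout this section $H$ is an arbitrary finitary endofunctor on $\Nom$. We first provide it with a syntax and then prove the main theorem.

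\subsection{Presentations}

\begin{definition}
A \emph{presentation} of $H$ consists of a nominal signature $\Sigma$, a subfunctor $G\subseteq F_\Sigma$ and a natural transformation $q\colon G\to H$ with surjective components. The flat terms in $GX$ are called \emph{defined}. The presentation is \emph{total} if $G=F_\Sigma$. It is \emph{tight} if $GY=GX\cap F_\Sigma Y$ for every nominal subset $Y\subseteq X$.
\end{definition}

Tightness says that whether a term is defined depends only on the orbits that occur in it. Total presentations are tight.

\begin{example}\label{ex:pres}
\begin{enumerate}
\item The quotient map $L\to L_\alpha$ is a total presentation.
\item The functor $\V*X=\{(v,x)\mid v\mathbin\# x\}$ has a tight presentation with $\Sigma_1=\V$, in which $v(x)$ is defined iff $v\mathbin\# x$.
\item Let $A$ be orbit-finite and $HX=X^A$. As $n$-ary symbols take the tuples $\sigma=(S,p_1,\dots,p_n)$ where $S\subseteq\V$ is finite and $p_1,\dots,p_n\in A$ meet every orbit of $A$ under the permutations fixing $S$ pointwise. There are finitely many such orbits. The term $\sigma(x_1,\dots,x_n)$ is defined iff $\pi p_i=p_j$ implies $\pi x_i=x_j$ for all those permutations $\pi$. It then denotes the unique function supported by $S$ that sends each $p_i$ to $x_i$. This presentation is tight.
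\end{enumerate}
\end{example}

\begin{proposition}\label{prop:pres}
Every finitary endofunctor on $\Nom$ has a tight presentation.
\end{proposition}
\begin{proof}
Let $P$ range over representatives of the isomorphism classes of orbit-finite nominal sets. Let $\Sigma_n$ be the disjoint union over all $P$ of the sets of tuples $\sigma=(u,p_1,\dots,p_n)\in HP\times P^n$ in which the $p_i$ meet every orbit of $P$. Call $\sigma(x_1,\dots,x_n)$ defined if there is an equivariant $f\colon P\to X$ with $f(p_i)=x_i$ for all $i$. This $f$ is unique, and we let $q$ send the term to $Hf(u)$.

Applying a permutation to the term does not change $f$, and applying a map $g\colon X\to X'$ replaces $f$ by $g\circ f$. So the defined terms form a subfunctor, and $q$ is equivariant and natural. It is surjective because $H$ is finitary. If all $x_i$ lie in a nominal subset $Y$, then $f[P]\subseteq Y$, which gives tightness.
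\end{proof}

The results below hold for every presentation, so one is free to use the concrete syntax of a language in place of this generic one.

\subsection{Trees Modulo a Congruence}

Fix a presentation $(\Sigma,G,q)$ of $H$. The next definition provides the analogue of $\alpha$-equivalence. It refers only to trees and to the presentation.

\begin{definition}
Let $T$ be a set of $\Sigma$-trees closed under subtrees and permutations. An equivariant equivalence relation on $T$, with quotient $Q$, is a \emph{congruence} if
\begin{enumerate}
\item $Q$ is a nominal set,
\item $\sigma([t_1],\dots,[t_n])\in GQ$ for every tree $t=\sigma(t_1,\dots,t_n)$ in $T$, and
\item the image of this flat term under $q_Q$ depends only on the class $[t]$.
\end{enumerate}
The last condition makes $Q$ an $H$-coalgebra. The congruence is \emph{orbit-finite} if $T$ is an orbit-finite set of rational trees. We write $\sim$ for the union of all congruences and $\approx$ for the union of all orbit-finite ones.
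\end{definition}

In the proofs it is convenient to relate trees to the states of any coalgebra.

\begin{definition}
A \emph{reading} in a coalgebra $(C,c)$ is an equivariant relation $R$ between $\Sigma$-trees and elements of $C$ with the following property. Whenever $\sigma(t_1,\dots,t_n)\mathrel Rx$, there are $x_1,\dots,x_n\in C$ with
\[
  t_i\mathrel Rx_i\ \text{ for all }i,\qquad
  \sigma(x_1,\dots,x_n)\in GC,\qquad
  q_C(\sigma(x_1,\dots,x_n))=c(x).
\]
The reading is \emph{orbit-finite} if $C$ is orbit-finite and the domain of $R$ is an orbit-finite set of rational trees.
\end{definition}

Unions of readings are readings. By naturality of $q$, the composite of a reading with a homomorphism is a reading. Congruences are precisely the kernels of those readings that are surjective partial functions.

\begin{lemma}\label{lem:merge}
For every reading $R$ in $(C,c)$ there is a surjective homomorphism $e\colon(C,c)\to(C',c')$ such that $e\circ R$ is a partial function.
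\end{lemma}
\begin{proof}
Let $e$ be the quotient by the equivalence relation generated by all pairs $(x,x')$ with $t\mathrel Rx$ and $t\mathrel Rx'$ for some tree $t$. This relation is equivariant. Consider such a pair, with $t=\sigma(t_1,\dots,t_n)$, and let $x_i$ and $x_i'$ be the witnesses for $x$ and $x'$. Both are related to $t_i$, so $e(x_i)=e(x_i')$. Naturality of $q$ yields
\[
  He(c(x))=q_{C'}\big(\sigma(e(x_1),\dots,e(x_n))\big)=He(c(x')).
\]
Hence $He\circ c$ factors through $e$, which defines $c'$.
\end{proof}

Readings can be obtained by unfolding. A \emph{selection} on a subset $C_0\subseteq C$ assigns to every $x\in C_0$ a defined term $s(x)=\sigma(x_1,\dots,x_n)$ with all $x_i\in C_0$ and $q_C(s(x))=c(x)$. Neither $C_0$ nor $s$ has to be equivariant. The equations $\tr(x)=\sigma(\tr(x_1),\dots,\tr(x_n))$ determine trees $\tr(x)$ with at most $|C_0|$ distinct subtrees. Since $GC$, $q_C$ and $c$ are equivariant, the pairs
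\begin{equation}\label{eq:unfold}
  (\pi\cdot\tr(x),\ \pi\cdot x)\qquad(x\in C_0,\ \pi\text{ a permutation})
\end{equation}
form a reading. It is surjective if $C_0$ meets every orbit.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item Every coalgebra has a surjective reading.
\item Every orbit-finite coalgebra has a surjective orbit-finite reading.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $q_C$ is surjective, there is a selection on all of $C$. This proves the first claim.

Now let $C$ be orbit-finite. Choose a preimage of $c(x)$ under $q_C$ for one $x$ in each orbit. Let $W$ be a finite set of names whose size is at least the degree of $C$ and at least the size of the support of each chosen preimage. Then every $c(x)$ has a preimage with at most $|W|$ names in its support. For $x\in C_W$, Lemma~\ref{lem:pool}(2) gives a preimage $s(x)$ supported by $W$. Its arguments lie in $C_W$, so $s$ is a selection on $C_W$. By Lemma~\ref{lem:pool}(1), $C_W$ is finite and meets every orbit. Hence \eqref{eq:unfold} is the required reading.
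\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a finitary endofunctor on $\Nom$ with any presentation.
\begin{enumerate}
\item The relation $\sim$ is a congruence, and its quotient coalgebra is $\nu H$.
\item The relation $\approx$ is a congruence, and its quotient coalgebra is $\varrho H$.
\item If $H$ preserves monomorphisms and the presentation is tight, then $\approx$ is the restriction of $\sim$ to rational trees. Thus $\varrho H$ consists precisely of the $\sim$-classes that contain a rational tree.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Lemma~\ref{lem:merge} to the union of all readings in $\nu H$. By finality, the homomorphism $e$ has a left inverse. So this union is already a partial function. We write it as $t\mapsto\val t$ and call $\val t$ the \emph{value} of $t$. It is surjective by Lemma~\ref{lem:exist}(1), so its kernel is a congruence with quotient $\nu H$.

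For any congruence, the quotient map $T\to Q$ followed by the homomorphism $Q\to\nu H$ is a reading in $\nu H$, and hence a restriction of $\val-$. Therefore the kernel of $\val-$ contains every congruence, and it equals $\sim$.

(2) Let $r$ be the union of the readings $c^\sharp\circ R$, where $R$ ranges over the orbit-finite readings in all orbit-finite coalgebras $(C,c)$. This is a reading in $\varrho H$, and it is surjective by Lemma~\ref{lem:exist}(2).

We show that $r$ is a partial function. Let $t\mathrel Rx$ and $t\mathrel{R'}y$ for orbit-finite readings in $(C,c)$ and $(D,d)$. Lemma~\ref{lem:merge}, applied to the union of $R$ and $R'$ in $C+D$, gives an orbit-finite coalgebra in which $x$ and $y$ are merged. Thus $c^\sharp(x)=d^\sharp(y)$.

It remains to show that the kernel of $r$ is $\approx$. The quotient map of an orbit-finite congruence is an orbit-finite reading, so $t\approx t'$ implies $r(t)=r(t')$. Conversely, let $t\mathrel Rx$ and $t'\mathrel{R'}y$ for orbit-finite readings with $c^\sharp(x)=d^\sharp(y)$. There are homomorphisms $f$ and $g$ into an orbit-finite coalgebra $E$ with $f(x)=g(y)$. Form the union of $f\circ R$, of $g\circ R'$, and of a surjective orbit-finite reading in $E$. By Lemma~\ref{lem:merge}, this union becomes a surjective partial function in a quotient of $E$. Its kernel is an orbit-finite congruence that relates $t$ and $t'$.

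(3) Clearly $\approx$ is contained in $\sim$ and relates only rational trees. Let $t\sim t'$ be rational, and let $T$ be the closure of $\{t,t'\}$ under subtrees and permutations. This is an orbit-finite set of rational trees, all of which have values. Let $Z\subseteq\nu H$ be the set of these values. We check that the restriction of $\sim$ to $T$, whose quotient is $Z$, is a congruence.

For $t''=\sigma(t_1,\dots,t_n)$ in $T$, the term $\sigma(\val{t_1},\dots,\val{t_n})$ lies in $G(\nu H)\cap F_\Sigma Z$, which is $GZ$ by tightness. The injective map $HZ\to H(\nu H)$ sends the image of this term under $q_Z$ to $\tau(\val{t''})$. So that image depends only on $\val{t''}$. Hence $t\approx t'$.
\end{proof}

\begin{example}\label{ex:lambda}
Consider the presentation $L\to L_\alpha$. By~\eqref{eq:kurz}, the map $t\mapsto[t]_\alpha$ is a reading, so $\val t=[t]_\alpha$ for trees with finitely many free variables. No other tree has a value: by induction on the depth of a free occurrence, every free variable of $t$ lies in $\supp(\val t)$. So $\sim$ is $\alpha$-equivalence, and Theorem~\ref{thm:main}(3) specializes to the main theorem of~\cite{mw}.

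With the presentation of Example~\ref{ex:pres}(3), and an acceptance bit added to each symbol, the theorem applies to $2\times X^A$. It describes the behaviours of orbit-finite deterministic automata over any orbit-finite alphabet $A$.
\end{example}

The next example shows that both assumptions in Theorem~\ref{thm:main}(3) are needed.

\begin{example}
For $n\ge1$ let $U_n$ be the set of $n$-element subsets of $\V$, and let $B=\V^{\#2}$. The image of $S\in U_n$ under an equivariant map is supported by $S$ and fixed by all permutations of $S$. Hence there is no such map from $U_n$ to $B$, nor to $U_j$ for $j\ne n$.

Call $X$ \emph{rich} if there is an equivariant map $U_1\to X$. Fix $B_0\in\{B+B,\emptyset\}$. Put $JX=B$ for rich $X$ and $JX=B_0$ otherwise. On morphisms, $J$ acts by identities or by the canonical map $B_0\to B$. Define
\[
  HX=KX+JX,\qquad KX=\coprod_{n\ge1}U_n\times\Nom(U_{n+1},X),
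\]
where the hom-sets carry the trivial action. The functor $H$ is finitary because every $U_n$ is finitely presentable.

If a coalgebra $(C,c)$ admits a map $f\colon U_n\to C$, then $c\circ f$ must land in the $n$-th summand of $KC$. So $C$ has an element with at least $n$ names in its support, and it admits a map from $U_{n+1}$. By induction $C$ is not orbit-finite. In particular, no orbit-finite coalgebra is rich. But $\nu H$ is rich, since $\coprod_nU_n$ is a coalgebra: pair each $S\in U_n$ with the injection of $U_{n+1}$.
\begin{enumerate}
\item Let $B_0=B+B$. The two injections $B\to JB=B+B$ are orbit-finite coalgebras. Their homomorphisms into $\nu H$ agree, since both send $b$ to $\tau^{-1}(b)$. Their images in an orbit-finite coalgebra are always disjoint. So $\varrho H\to\nu H$ is not injective, and the conclusion of~(3) fails for every presentation.
\item Let $B_0=\emptyset$. Now $H$ preserves monomorphisms. Every orbit-finite coalgebra has $HC=\emptyset$, so $\varrho H=\emptyset$. Extend a presentation of $K$ by constants $b\in B$ that are defined over $X$ iff $X$ is rich. The one-node tree $b$ is rational and has the value $\tau^{-1}(b)$. So the conclusion of~(3) fails for this presentation, which is not tight.
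\end{enumerate}
\end{example}

\subsection{Other Data Symmetries}

Nominal sets make sense for any group $\GG$ of permutations of $\V$~\cite{bkl}. We assume that $\GG$ is \emph{oligomorphic}, i.e.\ that each $\V^k$ has finitely many orbits. Then products of orbit-finite sets are orbit-finite, and the orbit-finite sets are again the finitely presentable ones. The proofs of Proposition~\ref{prop:pres}, Lemmas~\ref{lem:merge} and~\ref{lem:exist} and Theorem~\ref{thm:main} depend on the group only through Lemma~\ref{lem:exist}(2). In particular, values of trees are defined over every such $\GG$.

\begin{definition}
The group $\GG$ has \emph{finite closures} if for every finite tuple $\bar a$ of names and all $g_1,\dots,g_r\in\GG$ there is a finite nonempty set $M$ of tuples such that each member of $M$ has the form $g\bar a$ for some $g\in\GG$ with $gg_1\bar a,\dots,gg_r\bar a\in M$.
\end{definition}

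\begin{theorem}\label{thm:sym}
Theorem~\ref{thm:main} holds over an oligomorphic group $\GG$ iff $\GG$ has finite closures. Otherwise it fails already for a total presentation of a functor preserving monomorphisms.
\end{theorem}
\begin{proof}
Suppose that $\GG$ has finite closures. We prove Lemma~\ref{lem:exist}(2). Let $x_1,\dots,x_n$ represent the orbits of $(C,c)$, and choose defined terms $s_j$ with $q_C(s_j)=c(x_j)$. List the arguments of all these terms as $g_1x_{j(1)},\dots,g_rx_{j(r)}$. Let $\bar a$ support all $x_j$, and take $M$ for $\bar a$ and $g_1,\dots,g_r$. Since $gx_j$ depends only on $g\bar a$ and $j$, the set
\[
  C_0=\{gx_j\mid g\bar a\in M,\ 1\le j\le n\}
\]
is finite. It meets every orbit. Each $x\in C_0$ can be written as $gx_j$ with $gg_i\bar a\in M$ for all $i$. Then $s(x)=g\cdot s_j$ has its arguments in $C_0$. This is a selection, and \eqref{eq:unfold} is the required reading.

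Conversely, let $\bar a$ and $g_1,\dots,g_r$ be given. Let $\Sigma_r$ be the orbit of $\sigma_0=(\bar a,g_1\bar a,\dots,g_r\bar a)$, and take no other symbols. Call the first component of a symbol its \emph{head}. Let $HX$ be the quotient of $F_\Sigma X$ that identifies a flat term $u$ with $g\cdot u$ whenever $g$ fixes the head of its symbol. This defines a finitary functor that preserves monomorphisms, with a total presentation $q$. The orbit of $\bar a$ is a coalgebra with
\[
  c(g\bar a)=q\big(g\cdot\sigma_0(g_1\bar a,\dots,g_r\bar a)\big).
\]
If Theorem~\ref{thm:main} holds for this presentation, then $c^\dagger(\bar a)$ is the value of a rational tree $t$. Let $M$ be the set of all $\bar b$ such that $c^\dagger(\bar b)$ is the value of a subtree $\sigma(t_1,\dots,t_r)$ of $t$. It contains $\bar a$. For such $\bar b$, the definition of $H$ gives some $g$ with $g\bar a=\bar b$ and
\[
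  \sigma(\val{t_1},\dots,\val{t_r})=g\cdot\sigma_0\big(c^\dagger(g_1\bar a),\dots,c^\dagger(g_r\bar a)\big).
\]
Hence $\bar b$ is the head of $\sigma$, so $M$ is finite. Moreover $\val{t_i}=c^\dagger(gg_i\bar a)$, so $gg_i\bar a\in M$ for all $i$.
\end{proof}

\begin{example}
The automorphism group of the random graph has finite closures. Indeed, by Hrushovski's theorem~\cite{hru}, every finite graph is an induced subgraph of a finite graph to whose automorphisms all its partial automorphisms extend. So the maps $\bar a\mapsto g_i\bar a$ extend to automorphisms of a finite induced subgraph $\Gamma$ of the random graph. By homogeneity, $M=\operatorname{Aut}(\Gamma)\cdot\bar a$ is as required.

The automorphism group of $(\mathbb Q,<)$ does not have finite closures. For $\bar a=0$ and $g_1(x)=x+1$, the set $M$ could have no largest element.
\end{example}

\section{Total Presentations and Quotient Functors}\label{sec:quot}

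We return to $\Nom$. A \emph{sub-strength}~\cite{msw} of a functor $F$ is a family of equivariant maps $FX\mathbin<Y\to F(X\mathbin<Y)$ that commute with the projections to $FX$. Here $X\mathbin<Y$ is the set of pairs $(x,y)$ with $\supp(x)\subseteq\supp(y)$. It is shown in~\cite{msw} that a sub-strength makes $q_*\colon\varrho F\to\varrho H$ surjective for quotients $q\colon F\to H$. We use a weaker condition.

\begin{definition}
A functor $F$ has \emph{small lifts} if for every orbit-finite $X$ and all $u_1,\dots,u_n\in FX$ there are infinitely many $k$ such that each $u_i$ has a preimage under $F\pr\colon F(X^{(k)})\to FX$ with at most $k$ names in its support.
\end{definition}

A sub-strength gives small lifts, because $X^{(k)}=X\mathbin<\V^{\#k}$. The converse fails. The functor $[\V]$ has small lifts by the next theorem. It has no sub-strength, since $([\V]\V)\mathbin<1$ is nonempty and $[\V](\V\mathbin<1)$ is empty.

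By a \emph{strength} we mean a natural transformation $\st\colon FX\times Y\to F(X\times Y)$ that commutes with the projections to $FX$. No further axiom is needed. Polynomial functors, abstraction, exponentiation and finite power sets have a strength, as do their sums, finite products and composites.

\begin{theorem}\label{thm:quot}
For a finitary functor $F$ on $\Nom$, each of the following conditions implies the next. If $F$ has a strength, they are all equivalent.
\begin{enumerate}
\item[(a)] $F$ has a total presentation.
\item[(b)] $F$ has small lifts.
\item[(c)] For every nominal set $B$ and every finitary quotient $q\colon B\times F\to H$, the map $q_*\colon\varrho(B\times F)\to\varrho H$ is surjective.
\item[(d)] $F$ preserves epimorphisms.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $u\in FX$ be the image of $\sigma(x_1,\dots,x_n)$. For every sufficiently large $k$, some $\bar v\in\V^{\#k}$ supports this term. The image of $\sigma((x_1,\bar v),\dots,(x_n,\bar v))$ in $F(X^{(k)})$ is a preimage of $u$ supported by $\bar v$.

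(b)$\Rightarrow$(c). Let $(C,c)$ be an orbit-finite $H$-coalgebra with orbit representatives $x_i$. Choose $(b_i,u_i)\in B\times FC$ with $q_C(b_i,u_i)=c(x_i)$. Apply (b) to the $u_i$, choosing $k\ge|\supp(x_i,b_i,u_i)|$ for all $i$.

Every orbit of $C^{(k)}$ contains an element $(x_i,\bar v)$. After applying a permutation that fixes $\supp(x_i)$ pointwise, we may assume that $\bar v$ also supports $b_i$ and $u_i$. By Lemma~\ref{lem:pool}(2), $u_i$ has a preimage $u'\in F(C^{(k)})$ supported by $\bar v$. Since $C^{(k)}$ is strong, the assignments $d(x_i,\bar v)=(b_i,u')$, one for each orbit, define a $(B\times F)$-coalgebra. By naturality of $q$, the surjection $\pr\colon(C^{(k)},q\circ d)\to(C,c)$ is a homomorphism. Thus $c^\sharp[C]$ lies in the image of $q_*$.

(c)$\Rightarrow$(d). Since $F$ is finitary, it suffices to consider a surjection $e\colon B\to C$ with $C$ orbit-finite and nonempty. Let $u\in FC$. Write $\Omega X$ for the set of orbits of $X$, with the trivial action, and $[x]$ for the orbit of $x$. The functor $HX=C\times\Omega FX$ is a finitary quotient of $B\times F$ via $q(b,w)=(e(b),[w])$. Define an $H$-coalgebra on $C$ by $c(x)=(x,[u])$, and pick $x\in C$.

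By (c) there are an orbit-finite coalgebra $d=\langle\beta,\delta\rangle\colon D\to B\times FD$ and $y\in D$ with $g(y)=c^\sharp(x)$, where $g=(q_D\circ d)^\sharp$. Let $o\colon\varrho H\to C$ be the first component of the structure of $\varrho H$. Then $o\circ c^\sharp=\mathrm{id}$ and $o\circ g=e\circ\beta$. The second component gives $[Fg(\delta(y))]=[Fc^\sharp(u)]$. Applying $\Omega Fo$ we obtain
\[
  [Fe(F\beta(\delta(y)))]=[u].
\]
The image of $Fe$ is a union of orbits, so it contains $u$.

(d)$\Rightarrow$(a), given a strength. For $\bar a,\bar b\in\V^{\#k}$ define a permutation $\pi_{\bar a,\bar b}$ as follows. It sends $a_i$ to $b_i$. It sends the entries of $\bar b$ not in $\bar a$, in their order, to the entries of $\bar a$ not in $\bar b$, in their order. It fixes all other names. Then $\pi_{\rho\bar a,\rho\bar b}=\rho\,\pi_{\bar a,\bar b}\,\rho^{-1}$ for every permutation $\rho$. For $n,k\ge0$ put $P=\{1,\dots,n\}\times\V^{\#k}$. The map
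\[
  \ev\colon P\times(\V^{\#k}\times X^n)\to X,\qquad
  \ev\big((i,\bar b),(\bar a,x_1,\dots,x_n)\big)=\pi_{\bar a,\bar b}\cdot x_i,
\]
is therefore equivariant, and it is natural in $X$. We obtain natural transformations
\[
  q^{n,k}=F\ev\circ\st\colon FP\times\V^{\#k}\times X^n\to FX.
\]
Their domains sum to a polynomial functor, so it remains to show that they are jointly surjective.

Every $u\in FX$ comes from $FC$ for an orbit-finite $C\subseteq X$. By (d) it comes from $F(C^{(k)})$ for large $k$. Thus $u=Ff(w)$ for some $P$ as above, some $f\colon P\to X$ and some $w\in FP$. Consider the nonempty nominal subset
\[
  Y=\{(\bar a,f(1,\bar a),\dots,f(n,\bar a))\mid\bar a\in\V^{\#k}\}\subseteq\V^{\#k}\times X^n.
\]
On $P\times Y$, the map $\ev$ is the first projection followed by $f$. Naturality of $\st$ and its compatibility with the projections give $q^{n,k}(w,y)=Ff(w)=u$ for $y\in Y$.
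\end{proof}

Without a strength, (d) does not imply (c). The functor $\V*X$ preserves epimorphisms, since a preimage can be renamed to avoid a fresh name. Its only coalgebra is empty, because supports would strictly decrease along transitions. But it has the identity functor as a quotient, whose rational fixpoint is a singleton.

We can now say exactly which functors with a strength are accessible through liftings.

\begin{corollary}\label{cor:scope}
A finitary functor with a strength is a quotient of a lifting of a set functor iff it preserves epimorphisms. For orbit-finite $A$, the functor $(-)^A$ has this property iff $A$ is strong.
\end{corollary}
\begin{proof}
Set functors preserve surjections, hence so do their liftings and all quotients of these. The converse follows from Theorem~\ref{thm:quot}, since polynomial functors are liftings.

For strong $A$, the functor $(-)^A$ is a quotient of a polynomial functor~\cite{msw}. Now suppose that $(-)^A$ preserves epimorphisms, and let $k$ be the degree of $A$. Then $\pr\colon A^{(k)}\to A$ has a finitely supported section $f$. If $A$ is not strong, there are $a\in A$ and $\pi\ne\mathrm{id}$ such that $\pi a=a$ and $\pi$ moves only names in $\supp(a)$. By renaming we may assume that $\supp(a)$ is disjoint from $\supp(f)$. Then $\pi f(a)=f(\pi a)=f(a)$. So $\pi$ fixes the tuple in $f(a)$, which contains $\supp(a)$, a contradiction.
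\end{proof}

The unordered pairs of names do not form a strong nominal set. The functor $2\times X^A$ from the introduction therefore does not preserve epimorphisms and is not a quotient of a lifting. For it, the partial operations in Theorem~\ref{thm:main} are unavoidable.

\section{Application: The Size of Rational $\lambda$-trees}\label{sec:size}

For $z\in\varrho L_\alpha$, let $\size(z)$ be the least number of distinct subtrees of a $\lambda$-tree in the class $z$. Let $X(z)$ be the least subcoalgebra of $\nu L_\alpha$ containing $z$. By~\eqref{eq:kurz}, it consists of the orbits of the classes of the subtrees of any representative of $z$.

We say that $z$ has \emph{$n$ orbits and width $m$} if $X(z)$ has $n$ orbits and degree $m$. Thus $n$ counts the subterms up to $\alpha$-equivalence and renaming, and $m$ is the largest number of free variables of a subterm. If $z$ is the behaviour of a state in some coalgebra, then that coalgebra has at least $n$ orbits and degree at least $m$, since its image contains $X(z)$.

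The bound $n\cdot(m+1)!$ of~\cite[Proposition~3.3]{mw} comes from a set of $m+1$ names. The extra name turns out to be needed only in binders that bind nothing, so it does not have to occur in the support of any state.

\begin{lemma}\label{lem:dummy}
Let $z$ have width $m$, and let $W\supseteq\supp(z)$ have $m$ elements. Then $\size(z)\le|X(z)_W|$.
\end{lemma}
\begin{proof}
Fix a name $d\notin W$. We construct a selection on $X(z)_W$ for the presentation $L\to L_\alpha$. Let $x\in X(z)_W$. If $\tau(x)$ is a variable or a pair, put $s(x)=\tau(x)$; the components of a pair lie in $X(z)_W$. Otherwise $\tau(x)=\langle v\rangle y$ with $y\in X(z)$. As $\tau$ is an isomorphism, $\supp(x)=\supp(y)\setminus\{v\}$. There are two cases.
\begin{enumerate}
\item If $v\mathbin\# y$, then $y\in X(z)_W$ and $\tau(x)=\langle d\rangle y$. Put $s(x)=(d,y)$.
\item If $v\in\supp(y)$, then $|\supp(x)|<m$. Pick $w\in W\setminus\supp(x)$ and put $s(x)=(w,(v\ w)y)$. The element $(v\ w)y$ has support $\supp(x)\cup\{w\}\subseteq W$.
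\end{enumerate}
The tree $\tr(z)$ has at most $|X(z)_W|$ distinct subtrees. Since \eqref{eq:unfold} is a reading, its value is $z$. By Example~\ref{ex:lambda} it belongs to the class $z$.
\end{proof}

For width $0$ this gives $\size(z)\le n$. For positive width we have the following result.

\begin{theorem}\label{thm:size}
Let $z\in\varrho L_\alpha$ have $n$ orbits and width $m\ge1$.
\begin{enumerate}
\item We have $\size(z)\le(n-1)\cdot m!+m$. For all $m\ge1$ and $n\ge3$, equality holds for some $z$.
\item If $z$ is closed, then
\[
  \size(z)\le(n-m-1)\cdot m!+m+\sum_{i=1}^m\frac{m!}{i!}.
\]
For all $m\ge1$ and $n\ge2m+3$, equality holds for some closed $z$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Upper bounds.} We count the elements of $X(z)_W$ in Lemma~\ref{lem:dummy}. Since $m\ge1$, some subterm has a free variable, so the variables form one of the orbits of $X(z)$. This orbit contributes $m$ elements. By Lemma~\ref{lem:pool}(1), an orbit with supports of size $j$ contributes at most $m!/(m-j)!\le m!$ elements. This proves the first bound.

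Let $z$ be closed, and follow a path from the root to a subterm with $m$ free variables. The number of free variables starts at $0$. It can grow only when the path enters the body of an abstraction, and then only by one. So for each $j<m$ there is an orbit of abstractions with exactly $j$ free variables. These $m$ orbits contribute at most $\sum_{j<m}m!/(m-j)!=\sum_{i=1}^m m!/i!$ elements. This proves the second bound.

\emph{The extremal examples.} Put $p=0$ for (1) and $p=m$ for (2). Let $r=n-p-1$, so that $r\ge p+2$. For $\bar a=(a_1,\dots,a_m)\in\V^{\#m}$, let $\bar a'$ be $\bar a$ with its first two entries swapped (put $\bar a'=\bar a$ if $m=1$). Consider the coalgebra whose states are the variables, the $x_i(\bar a)$ for $1\le i\le r$, and the $y_j(a_1,\dots,a_j)$ for $0\le j<p$, always with distinct names as arguments. It has $n$ orbits and degree $m$. Variables are leaves, and the other states satisfy
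\begin{align*}
  x_1(\bar a)&=x_1(\bar a')\ x_2(\bar a),\\
  x_i(\bar a)&=y_{i-2}(a_1,\dots,a_{i-2})\ x_{i+1}(\bar a) &&(2\le i\le p+1),\\
  x_i(\bar a)&=a_1\ x_{i+1}(\bar a) &&(p+2\le i\le r),\\
  y_j(a_1,\dots,a_j)&=\lambda b.\,y_{j+1}(a_1,\dots,a_j,b) &&(0\le j<p,\ b\text{ fresh}).
\end{align*}
Here juxtaposition is application, $x_{r+1}(\bar a)$ stands for $x_1(a_2,\dots,a_m,a_1)$, and $y_m$ stands for $x_1$.

Distinct states have distinct behaviours. The root tells apart variables, states $x_i$ and states $y_j$. Along the rightmost path of $x_i(\bar a)$, the left child is an application exactly at the copies of $x_1$, so the position of the first such node determines $i$. The left children at the first $m$ copies of $x_r$ are $a_1,\dots,a_m$, which determines $\bar a$. The behaviour of $y_j(a_1,\dots,a_j)$ starts with exactly $m-j$ abstractions, which determines $j$. It determines the arguments by downward induction on $j$, because $\langle b\rangle y=\langle b\rangle y'$ implies $y=y'$. We therefore identify states with their behaviours.

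Take $z=x_1(\bar a)$ for (1) and $z=y_0$ for (2). All orbits are reachable from $z$, so $z$ has $n$ orbits and width $m$. Let $t$ be any tree in the class $z$. Below its first $p$ abstractions it has a subtree of class $x_1(\bar b)$ for some $\bar b\in\V^{\#m}$. We descend from there through applications only, so that no choice of bound names is involved. From $x_1(\bar c)$ we reach $x_1$ applied to the swap of $\bar c$ and to its cyclic shift. These two operations generate all rearrangements. Hence, for every rearrangement $\bar c$ of $\bar b$, the tree $t$ has subtrees of the classes $x_i(\bar c)$ for $1\le i\le r$, of the classes $y_j(c_1,\dots,c_j)$ for $j<p$, and of the class $c_1$. These are
\[
  r\cdot m!+\sum_{j<p}\frac{m!}{(m-j)!}+m
\]
distinct classes, so $t$ has at least as many distinct subtrees. This matches the upper bound in both cases.
\end{proof}

The first bound is monotone in $n$ and $m$, and it is at least $n$. It therefore holds for all states of every coalgebra with $n$ orbits and degree $m\ge1$. In particular the optimal factor is $m!$ and not $(m+1)!$. This is consistent with the trees in~\cite[Example~3.5]{mw}, which have $O(m!)$ subtrees.

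\begin{remark}
The cases $n\le2$ with $m\ge1$ are degenerate. For $n=1$, $z$ is a variable. For $n=2$, a child of $z$ is a variable $v$. Either all children are variables, and then $\size(z)\le2m$, or $z$ is $v\,(\pi z)$ or $(\pi z)\,v$ for some permutation $\pi$. In the latter case the leaves are the names $\pi^iv$, so $\pi$ permutes the $m$ free variables cyclically and $\size(z)=2m$. Every $m$ occurs, so the worst case for $n=2$ is $2m$.
\end{remark}

\section{Conclusion and Future Work}\label{sec:con}

The description of rational behaviour by rational trees holds for every finitary functor on nominal sets once operations are allowed to be partial. It carries over to another oligomorphic symmetry exactly when that symmetry has finite closures. Among the functors with a strength, total operations suffice exactly for those that preserve epimorphisms. For the $\lambda$-calculus we have determined the worst-case size of a rational representative for all values of the number of orbits and the width.

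Two questions are not settled here. For functors without a strength, Theorem~\ref{thm:quot} gives a sufficient condition and a necessary condition for (c), but no characterization. For closed $\lambda$-trees with $n<2m+3$, we have the upper bound of Theorem~\ref{thm:size}(2) but not the exact worst case. It would also be interesting to know which homogeneous structures have finite closures, beyond those with Hrushovski's extension property.

\appendix
\section{Proof of Lemma~\ref{lem:pool}}

Since $j\le|W|$, we have $|\supp(x)\setminus W|\le|W\setminus\supp(x)|$. Let $\pi$ swap the names in $\supp(x)\setminus W$ with distinct names in $W\setminus\supp(x)$. Then $\pi x\in X_W$, so the orbit of $x$ meets $X_W$. Any element $\rho x$ of the orbit is determined by the restriction of $\rho$ to $\supp(x)$. It lies in $X_W$ iff this restriction maps into $W$. There are $|W|!/(|W|-j)!$ such injections, which proves~(1).

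For (2), note that $\supp(f(x))\subseteq W\cap\supp(x)$ and that $\pi$ fixes this set pointwise. Hence $f(\pi x)=\pi f(x)=f(x)$, and we take $x'=\pi x$. \qed

\end{document}
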